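\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{fullpage}

\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator{\Li}{li}
\DeclareMathOperator{\lcm}{lcm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\ac}{\sigma_{\rm c}}
\newcommand{\wF}{\widetilde{F}}
\newcommand{\EC}{c_{\rm E}}

\begin{document}
\title[Maximal order for divisor functions: a short proof]
{A short proof of Akatsuka's theorem on maximal order for divisor functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, Ramanujan found a maximal order for the
sum of the $\kappa$-th powers of divisors when $1/2\leq\kappa<1$.
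Akatsuka showed that Ramanujan's formula holds exactly when the Riemann
zeta-function has no zeros in $\Rep(s)>\kappa$.
We give a short proof of this theorem.
It uses no superior highly composite numbers, no contour integration
and no form of the prime number theorem.
It also shows that the maximal order is attained along the least common
multiples of $1,2,\ldots,m$.
\end{abstract}
\maketitle

\section{Introduction}
To find a maximal order for a positive arithmetic function $a(n)$ is to find
a continuous increasing function $f$ with $\limsup_{n\to\infty}a(n)/f(n)=1$.
We are concerned with
\[
 \sigma_{\kappa}(n)=\sum_{d\mid n}d^{\kappa}=n^{\kappa}\sigma_{-\kappa}(n).
\]
Gronwall \cite{Gr} solved the problem for $\kappa\geq 1$.
For $1/2\leq\kappa<1$ and $n\geq 3$ put
\[
 a_{\kappa}(n)=\frac{\sigma_{\kappa}(n)}{n^{\kappa}\exp[\Li((\log n)^{1-\kappa})]},
 \qquad
 B_{\kappa}=\begin{cases}
   1/\sqrt{2} & \text{if $\kappa=1/2$,}\\
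   1 & \text{if $1/2<\kappa<1$,}
 \end{cases}
\]
where $\Li(x)$ is the principal value of $\int_0^x du/\log u$.
In the posthumously published part \cite{Ra2} of his memoir \cite{Ra1},
Ramanujan derived from the Riemann hypothesis that
\begin{equation}\label{eq:Rama}
 \limsup_{n\to\infty}a_{\kappa}(n)=-B_{\kappa}\zeta(\kappa).
\end{equation}

Conversely, upper bounds for divisor functions restrict the zeros of
$\zeta(s)$. For $\kappa=1$ this is the content of Robin's criterion \cite{Ro}.
Akatsuka \cite[Theorem 1]{Ak} obtained the following counterpart for
$\kappa<1$, and our purpose is to prove it more simply.

\begin{Theorem}[Akatsuka]\label{Thm1}
For each $\kappa\in[\frac12,1)$ these three conditions are equivalent:
\begin{itemize}
\item[(i)] $\zeta(s)\neq 0$ whenever $\Rep(s)>\kappa$.
\item[(ii)] $\sup_{n\geq 3}a_{\kappa}(n)<\infty$.
\item[(iii)] $\limsup_{n\to\infty}a_{\kappa}(n)=-B_{\kappa}\zeta(\kappa)$.
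\end{itemize}
\end{Theorem}

Our proof shows that it is enough to look at the integers
$L(x)=\lcm(1,2,\ldots,\lfloor x\rfloor)$.

\begin{Cor}\label{Cor2}
If the conditions of Theorem \ref{Thm1} hold, then
$a_{\kappa}(L(x))\to-B_{\kappa}\zeta(\kappa)$ as $x\to\infty$.
If they fail, then $a_{\kappa}(L(x))$ is unbounded.
\end{Cor}

The proof in \cite{Ak} determines the $\kappa$-superior highly composite
numbers and estimates the implicitly defined thresholds at which their
exponents change. It then evaluates a partial Euler product by M\"obius
inversion and by an explicit formula obtained from a contour integral.
To reach (iii) it also uses the error term in the prime number theorem
implied by (i), and it interpolates between consecutive extremal numbers.
The converse rests on an $\Omega$-estimate, proved by studying logarithmic
singularities.

Our strategy is to replace the concave function $\Li(u^{1-\kappa})$ at the
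outset by its tangent at a free point $u=x$.
The problem then splits over the primes, and crude estimates show that $L(x)$
is optimal up to $o(1)$. This gives, unconditionally,
\[
 \log\frac{a_{\kappa}(n)}{B_{\kappa}}\leq F(\log n)+o(1),\qquad
 \log\frac{a_{\kappa}(L(x))}{B_{\kappa}}\geq F(x)+o(1)
\]
with one and the same function $F$ (Proposition \ref{Prop:red}).
Thus we need not find any extremal number, nor estimate $\log L(x)-x$.
The rest is read off from the Mellin transform of $F$ (Lemma \ref{Lem:Mellin}).
Its value at $s=\kappa$ is $\log(-\zeta(\kappa))$, and its second derivative
has double poles at the zeros of $\zeta(s)$.
The convergence of $F$ under (i) comes from Dirichlet's test.
Apart from calculus, we quote only the elementary estimates of Chebyshev and
Mertens, Hadamard's product for $\zeta(s)$, the uniqueness of Laplace
transforms and Landau's theorem.

As a by-product we recover \cite[Theorem 3]{Ak}, in which the limit is again
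due to Ramanujan \cite{Ra2}.

\begin{Theorem}[Akatsuka]\label{Thm3}
For $x\geq3$ let
$E_1(x)=\exp[-\Li(\vartheta(x)^{1/2})]\prod_{p\leq x}(1-p^{-1/2})^{-1}$.
The Riemann hypothesis is equivalent to the boundedness of $E_1(x)$,
and also to $\lim_{x\to\infty}E_1(x)=-\sqrt{2}\zeta(1/2)$.
\end{Theorem}

\begin{Remark}
Several ingredients are taken from earlier work.
Maximizing $\sigma_{-\kappa}(n)n^{-\varepsilon}$ one prime at a time is
Ramanujan's idea \cite{Ra1,Ra2}, and $L(x)$ is a familiar test sequence for
Gronwall's theorem. Convexity was used by Robin \cite{Ro}.
The tangent inequality is \cite[Lemma 7.5]{Ak}, where it serves for
(ii)$\Longrightarrow$(i), and Musin \cite[Theorem 3.1]{Mu} uses tangents in a
similar way to transfer counterexamples to Robin's inequality.
Up to a term tending to $0$, our $F$ is the function in
\cite[Proposition 7.1]{Ak}, and Lemma \ref{Lem:Mellin} is an exact version of
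\cite[Lemma 7.3]{Ak}.
The use of Landau's theorem in such problems goes back to Nicolas \cite{Ni}.
Inverting the partial fraction expansion of $\zeta'/\zeta$ termwise, as in
\S\ref{Sec:pf1}, is also a known device; compare \cite{Su}.
What we add is the two-sided reduction of \S\ref{Sec:lcm} and the shorter
treatment of $F$. We do not reprove the quantitative intermediate results of
\cite{Ak}, which the theorems do not require.
\end{Remark}

\begin{Remark}
The zero-free half-plane $\Rep(s)>7/8$ is announced in \cite{OA},
and \cite{Ad} reports a formal proof of the Riemann hypothesis by Alp\"oge.
We have not checked these results and do not use them.
Granting them, (i) is true in the corresponding range of $\kappa$,
and \S\S\ref{Sec:lcm}--\ref{Sec:pf1} prove (\ref{eq:Rama}) there.
\end{Remark}

The plan of the paper is this.
In \S\ref{Sec:lcm} we compare $a_{\kappa}$ with $F$, and in
\S\ref{Sec:Mellin} we compute the Mellin transform of $F$.
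Since (iii) obviously implies (ii), Theorem \ref{Thm1} and Corollary
\ref{Cor2} follow from the two implications proved in \S\ref{Sec:pf1} and
\S\ref{Sec:pf2}. Theorem \ref{Thm3} is deduced in \S\ref{Sec:pf3}.

\subsection*{Notation and Conventions}
We fix $\kappa\in[1/2,1)$, and all estimates may depend on it.
We write $p$ for primes, $\Lambda$ for the von Mangoldt function and
$\EC$ for Euler's constant. As usual $\pi(x)=\sum_{p\leq x}1$,
$\vartheta(x)=\sum_{p\leq x}\log p$ and
$\psi(x)=\sum_{m\leq x}\Lambda(m)=\log L(x)$.
For $x>1$ we set
\begin{gather*}
 G(x)=\Li(x^{1-\kappa}),\qquad g(x)=G'(x)=\frac{1}{x^{\kappa}\log x},\\
 P(x)=\sum_{2\leq m\leq x}\Lambda(m)\bigl(g(m)-g(x)\bigr),\qquad
 F(x)=P(x)-G(x)+(x-1)g(x).
\end{gather*}
These functions are continuous on $(1,\infty)$.
Since $g$ decreases, $G$ is concave.

\section{Behavior of $\sigma_{\kappa}(n)$ on least common multiples}\label{Sec:lcm}
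In this section we need only the estimates $\pi(x)=o(x)$ and
$\sum_{p\leq x}1/p=\log\log x+\mathrm{const}+o(1)$ of Chebyshev and Mertens
(see \cite[\S2.2]{MV}). Put
\[
 S_x(n)=\log\sigma_{-\kappa}(n)-g(x)\log n.
\]

\begin{Lemma}\label{Lem:lcm}
As $x\to\infty$, both $S_x(L(x))$ and $\sup_{n\geq1}S_x(n)$ are
$P(x)+\log B_{\kappa}+o(1)$.
\end{Lemma}

\begin{proof}
Let $x\geq4$. For a prime $p$ write $q=p^{-\kappa}$ and $c=g(x)\log p$,
and let $r$ be the exponent of $p$ in $L(x)$, so that $p^r\leq x<p^{r+1}$.
For integers $k\geq0$ put
\[
 h_p(k)=\log(1+q+\cdots+q^k)-kc,\qquad
 M_p=\sup_{k\geq0}h_p(k),\qquad
 P_p=\sum_{k=1}^{r}\frac{q^k}{k}-rc.
\]
Then $P(x)=\sum_pP_p$, and multiplicativity gives
\begin{equation}\label{eq:sandwich}
 \sum_ph_p(r)=S_x(L(x))\leq\sup_{n\geq1}S_x(n)\leq\sum_pM_p.
\end{equation}

First let $p\leq2\sqrt{x}$. We have $0\leq rc\leq x^{-\kappa}$,
$q^{r+1}<x^{-\kappa}$ and $q\leq2^{-1/2}$.
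Hence $h_p(r)$ and $P_p$ are both $-\log(1-q)+O(x^{-\kappa})$.
The same is true of $M_p$, because $h_p(r)\leq M_p\leq-\log(1-q)$.

Next let $p>2\sqrt{x}$. Then $q^2<x^{-\kappa}/2<c$, so that
$h_p(k)-h_p(k-1)\leq q^k-c<0$ for $k\geq2$.
Therefore $M_p=\max\{0,h_p(1)\}$.
If $p>x$, then $r=0$ and $q<x^{-\kappa}<c$, whence $M_p=h_p(r)=P_p=0$.
If $p\leq x$, then $r=1$ and $q\geq x^{-\kappa}\geq c$, whence
$h_p(1)\geq\log(1+x^{-\kappa})-x^{-\kappa}\geq-x^{-2\kappa}$.
In this case
\[
 h_p(r)=P_p+\log(1+q)-q,\qquad M_p=h_p(r)+O(x^{-2\kappa}).
\]

Summing over $p$, we find that both ends of (\ref{eq:sandwich}) are
\[
 P(x)+\sum_{2\sqrt{x}<p\leq x}\bigl(\log(1+p^{-\kappa})-p^{-\kappa}\bigr)
 +O\left(\frac{\pi(2\sqrt{x})}{x^{\kappa}}+\frac{\pi(x)}{x^{2\kappa}}\right).
\]
The error term is $o(1)$ since $\kappa\geq1/2$.
The summand is $-\frac12p^{-2\kappa}+O(p^{-3/2})$.
So the sum tends to $0$ if $\kappa>1/2$, and by Mertens' estimate it tends
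to $-\frac12\log2$ if $\kappa=1/2$.
\end{proof}

\begin{Proposition}\label{Prop:red}
As $n\to\infty$ and $x\to\infty$, respectively, we have
\begin{align}
 \log a_{\kappa}(n)&\leq F(\log n)+\log B_{\kappa}+o(1),\label{eq:upper}\\
 \log a_{\kappa}(L(x))&\geq F(x)+\log B_{\kappa}+o(1).\label{eq:lower}
\end{align}
\end{Proposition}

\begin{proof}
For $n\geq3$ and $x>1$, concavity gives $G(\log n)\leq G(x)+g(x)(\log n-x)$.
In other words,
\[
 \log a_{\kappa}(n)\geq S_x(n)-G(x)+xg(x)
 =F(x)+\bigl(S_x(n)-P(x)\bigr)+g(x),
\]
with equality when $x=\log n$. Note that $g(x)\to0$.
Lemma \ref{Lem:lcm} now gives (\ref{eq:upper}) on taking $x=\log n$,
and (\ref{eq:lower}) on taking $n=L(x)$.
\end{proof}

\section{The Mellin transform of $F$}\label{Sec:Mellin}
For a function $f$ on $(1,\infty)$ we write
\[
 \widetilde{f}(s)=(s-\kappa)\int_1^{\infty}f(x)x^{\kappa-s-1}dx.
\]
With this normalization the indicator function of $[t,\infty)$ has
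transform $t^{\kappa-s}$. We also put
\[
 \Delta(x)=\psi(x)-x+1,\qquad Z(s)=(s-1)\zeta(s),\qquad
 H(s)=-\frac{Z'(s)}{sZ(s)}.
\]
The function $Z$ is entire and is positive on $[0,\infty)$
(see \cite[\S2.12]{Ti}).
Trivially $|\Delta(x)|\leq2x\log x$ for $x\geq1$, and partial summation gives
\begin{equation}\label{eq:H}
 \int_1^{\infty}\frac{\Delta(x)}{x^{s+1}}dx
 =-\frac{\zeta'(s)}{s\zeta(s)}-\frac{1}{s(s-1)}=H(s)\qquad(s>1).
\end{equation}
By definition,
\begin{equation}\label{eq:F}
 F(x)=\sum_{2\leq m\leq x}\frac{\Lambda(m)}{m^{\kappa}\log m}-G(x)-g(x)\Delta(x).
\end{equation}
Each of the three terms is integrable on $(1,2)$ and is $O(x^{1-\kappa})$
for $x\geq2$. Hence their transforms converge absolutely in $\Rep(s)>1$.

\begin{Lemma}\label{Lem:Mellin}
The function
\[
 R(s)=\log\frac{Z(s)}{1-\kappa}-(s-\kappa)\int_s^{\infty}H(w)dw
\]
is real-analytic on $(0,\infty)$.
If $\alpha\in[\kappa,1]$ and $\wF(s)$ converges absolutely in
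$\Rep(s)>\alpha$, then $\wF(s)=R(s)$ for all real $s>\alpha$.
\end{Lemma}

\begin{proof}
Let $s>1$. The sum in (\ref{eq:F}) has transform
$\sum_{m\geq2}\Lambda(m)/(m^s\log m)=\log\zeta(s)$.

For $G$ we substitute $x^{1-\kappa}=e^u$ and put $z=(s-\kappa)/(1-\kappa)>1$.
We integrate the series
$\Li(e^u)=\EC+\log u+\sum_{k\geq1}u^k/(k\cdot k!)$
(see \cite[5.1.3 and 5.1.10]{AS}) termwise.
As $\int_0^{\infty}e^{-v}\log v\,dv=-\EC$, this yields
\[
 \widetilde{G}(s)=z\int_0^{\infty}\Li(e^u)e^{-zu}du
 =-\log z+\sum_{k=1}^{\infty}\frac{1}{kz^k}
 =-\log(z-1)=-\log\frac{s-1}{1-\kappa}.
\]

Finally, $g(x)x^{\kappa-s-1}=\int_s^{\infty}x^{-w-1}dw$.
By Fubini's theorem and (\ref{eq:H}), the transform of $g\Delta$ is
$(s-\kappa)\int_s^{\infty}H(w)dw$, and this integral converges.

Thus $\wF=R$ on $(1,\infty)$.
Since $Z>0$ on $(0,\infty)$, the functions $\log Z$ and $H$ are
real-analytic there, and so is $R$.
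The identity theorem extends the equality to $(\alpha,\infty)$.
\end{proof}

\section{Proof of the implication {\rm (i)}$\Longrightarrow${\rm (iii)}
in Theorem \ref{Thm1}}\label{Sec:pf1}
We recall two classical facts.
First, $Z$ has order one. Its zeros $\omega$, including the trivial ones and
counted with multiplicity, satisfy $\sum_{\omega}|\omega|^{-2}<\infty$, and
Hadamard's product $Z(s)=Z(0)e^{bs}\prod_{\omega}(1-s/\omega)e^{s/\omega}$
holds with a constant $b$ (see \cite[\S2.12]{Ti}).
Logarithmic differentiation gives
\begin{equation}\label{eq:Hadamard}
 H(s)=-\frac{b}{s}-\sum_{\omega}\frac{1}{\omega(s-\omega)}.
\end{equation}
Second, two continuous functions on $[1,\infty)$ coincide if their
transforms converge absolutely and agree for all real $s>1$.
This is Lerch's uniqueness theorem for the Laplace transform in the variable
$\log x$ (see \cite[Chapter II, \S6]{Wi}).

\begin{Proposition}\label{Prop:limit}
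If {\rm (i)} holds, then $F(x)\to\log(-\zeta(\kappa))$ as $x\to\infty$.
\end{Proposition}

\begin{proof}
We first show that $J(x)=\int_1^x\Delta(t)t^{-\kappa-1}dt$ is bounded.
By Fubini's theorem and (\ref{eq:H}) we have $\widetilde{J}(s)=H(s)$ for $s>1$.
If $\Rep(w)\leq\kappa$ and $w\neq\kappa$, then
\[
 \varphi_w(x)=\frac{x^{w-\kappa}-1}{w-\kappa}
 \quad\text{satisfies}\quad
 |\varphi_w(x)|\leq\frac{2}{|w-\kappa|}\quad(x\geq1),\qquad
 \widetilde{\varphi_w}(s)=\frac{1}{s-w}.
\]
By (i) and $Z(\kappa)\neq0$ this applies to every $w=\omega$.
So the series $-b\varphi_0-\sum_{\omega}\varphi_{\omega}/\omega$ converges
uniformly on $[1,\infty)$ to a bounded continuous function.
Its transform is $H$ by (\ref{eq:Hadamard}).
By uniqueness this function is $J$, and $J$ is bounded.

The function $F$ is continuous, and away from the integers (\ref{eq:F}) gives
\[
 F'(x)=-g'(x)\Delta(x)
 =\left(\frac{\kappa}{\log x}+\frac{1}{(\log x)^2}\right)J'(x).
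\]
The factor in parentheses decreases to $0$.
By Dirichlet's test $\int_2^{\infty}F'(x)dx$ converges, that is,
$F(x)$ has a finite limit $\ell$.

In particular, Lemma \ref{Lem:Mellin} applies with $\alpha=\kappa$.
For $s>\kappa$, the number $\wF(s)$ is the mean of $F$ with respect to the
probability density $(s-\kappa)x^{\kappa-s-1}$ on $(1,\infty)$.
This density tends uniformly to $0$ as $s\downarrow\kappa$, so bounded
intervals contribute nothing in the limit. Therefore
\[
 \ell=\lim_{s\downarrow\kappa}\wF(s)=R(\kappa)=\log(-\zeta(\kappa)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm (i)}$\Longrightarrow${\rm (iii)}]
Propositions \ref{Prop:red} and \ref{Prop:limit} give
\[
 \limsup_{n\to\infty}a_{\kappa}(n)\leq-B_{\kappa}\zeta(\kappa)
 \leq\liminf_{x\to\infty}a_{\kappa}(L(x)).
\]
Since $L(x)\to\infty$, this proves (iii) and the first assertion of
Corollary \ref{Cor2}.
\end{proof}

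\section{Proof of the implication {\rm (ii)}$\Longrightarrow${\rm (i)}
in Theorem \ref{Thm1}}\label{Sec:pf2}
We use Landau's theorem in the following form (see \cite[Lemma 15.1]{MV}).
Let $f\geq0$ be continuous on $[2,\infty)$, and suppose that
$\int_2^{\infty}f(x)x^{-s}dx$ has a finite abscissa of convergence $\ac$.
Then this integral is holomorphic in $\Rep(s)>\ac$ and has no holomorphic
continuation to a neighborhood of $\ac$.

\begin{proof}[Proof of {\rm (ii)}$\Longrightarrow${\rm (i)}]
We assume only that $a_{\kappa}(L(x))$ is bounded, so that the second
assertion of Corollary \ref{Cor2} will follow as well.
By (\ref{eq:lower}) there is a constant $C$ with $F(x)\leq C$ for $x\geq2$.
Let $\ac\leq1$ be the abscissa of convergence of
\[
 I(s)=\int_2^{\infty}(C-F(x))x^{\kappa-s-1}dx.
\]
In $\Rep(s)>\max\{\ac,\kappa\}$ the transform $\wF(s)$ converges absolutely,
and $I(s)$ differs from $(C-\wF(s))/(s-\kappa)$ by an entire function,
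namely the integral over $(1,2)$.
If $\ac>\kappa$, then by Lemma \ref{Lem:Mellin} the Taylor series of $R$ at
$\ac$ continues $I$ to a neighborhood of $\ac$, contrary to Landau's theorem.
Hence $\ac\leq\kappa$, and $\wF$ is holomorphic in $\Rep(s)>\kappa$.

Since $(\log Z)'(s)=-sH(s)$, Lemma \ref{Lem:Mellin} gives, for $s>1$,
\[
 \wF'(s)=-\kappa H(s)-\int_s^{\infty}H(w)dw,\qquad
 \wF''(s)=H(s)-\kappa H'(s).
\]
Thus the meromorphic function $H-\kappa H'$ has no poles in $\Rep(s)>\kappa$.
A zero of $\zeta(s)$ there would be a simple pole of $H$, and hence a double
pole of $H-\kappa H'$. This proves (i).
\end{proof}

\section{Proof of Theorem \ref{Thm3}}\label{Sec:pf3}
Take $\kappa=1/2$, so that (i) is the Riemann hypothesis.
By Corollary \ref{Cor2} it is enough to show that
$E_1(x)/a_{1/2}(L(x))\to2$.
With $r$ as in the proof of Lemma \ref{Lem:lcm}, we have
\[
 \log\frac{E_1(x)}{a_{1/2}(L(x))}
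 =-\sum_{p\leq x}\log\bigl(1-p^{-(r+1)/2}\bigr)+G(\psi(x))-G(\vartheta(x)).
\]
The primes $p\leq\sqrt{x}$ contribute $O(\pi(\sqrt{x})/\sqrt{x})=o(1)$.
The others have $r=1$ and contribute $\log2+o(1)$ by Mertens' estimate.
Finally, concavity and Chebyshev's bounds $\vartheta(x)\gg x$ and
$\psi(x)-\vartheta(x)\ll\sqrt{x}$ (see \cite[\S2.2]{MV}) give
\[
 0\leq G(\psi(x))-G(\vartheta(x))
 \leq g(\vartheta(x))\bigl(\psi(x)-\vartheta(x)\bigr)\ll\frac{1}{\log x}.
\]
The theorem follows. \qed

\begin{thebibliography}{Ra2}
\bibitem[AS]{AS}
M.~Abramowitz and I.~A.~Stegun (eds.),
\emph{Handbook of Mathematical Functions},
National Bureau of Standards, 1964.

\bibitem[Ad]{Ad}
J.~Adriazola,
\emph{An arithmetic criterion for the Riemann hypothesis},
preprint (2026), arXiv:2612.19682.

\bibitem[Ak]{Ak}
H.~Akatsuka,
\emph{Maximal order for divisor functions and zeros of the Riemann zeta-function},
preprint (2024), arXiv:2411.19259.

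\bibitem[Gr]{Gr}
T.~H.~Gronwall,
\emph{Some asymptotic expressions in the theory of numbers},
Trans. Amer. Math. Soc. \textbf{14} (1913), 113--122.

\bibitem[MV]{MV}
H.~L.~Montgomery and R.~C.~Vaughan,
\emph{Multiplicative Number Theory I. Classical Theory},
Cambridge University Press, 2007.

\bibitem[Mu]{Mu}
O.~R.~Musin,
\emph{Higher-order colossally abundant numbers},
preprint (2026), arXiv:2609.33794.

\bibitem[Ni]{Ni}
J.-L.~Nicolas,
\emph{Petites valeurs de la fonction d'Euler},
J. Number Theory \textbf{17} (1983), 375--388.

\bibitem[OA]{OA}
OpenAI,
\emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Rep s>7/8$},
preprint (2026), \texttt{github.com/openai/math}.

\bibitem[Ra1]{Ra1}
S.~Ramanujan,
\emph{Highly composite numbers},
Proc. London Math. Soc. (2) \textbf{14} (1915), 347--409.

\bibitem[Ra2]{Ra2}
S.~Ramanujan,
\emph{Highly composite numbers}, annotated by J.-L.~Nicolas and G.~Robin,
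Ramanujan J. \textbf{1} (1997), 119--153.

\bibitem[Ro]{Ro}
G.~Robin,
\emph{Grandes valeurs de la fonction somme des diviseurs et hypoth\`ese de Riemann},
J. Math. Pures Appl. \textbf{63} (1984), 187--213.

\bibitem[Su]{Su}
M.~Suzuki,
\emph{Aspects of the screw function corresponding to the Riemann zeta-function},
J. London Math. Soc. (2) \textbf{108} (2023), 1448--1487.

\bibitem[Ti]{Ti}
E.~C.~Titchmarsh,
\emph{The Theory of the Riemann Zeta-Function}, 2nd ed.,
revised by D.~R.~Heath-Brown, Clarendon Press, 1986.

\bibitem[Wi]{Wi}
D.~V.~Widder,
\emph{The Laplace Transform},
Princeton University Press, 1941.
\end{thebibliography}

\end{document}
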